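\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,slashed}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
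\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\allowdisplaybreaks

\title[The Standard Model with large bosonic fields]{Large bosonic fields and the Mexican hat potential in the Standard Model on spacetimes of expanding type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding and Sobak proved future global existence for the Standard Model on four-dimensional spacetimes of expanding type, assuming that the Higgs potential is conformal and that all fields are small. We show that the Yang-Mills and Higgs fields may be arbitrarily large, and that only the fermion number per unit ball has to be small. The result holds for the conformal potential on every spacetime of expanding type, and for the Mexican hat potential on exponentially expanding spacetimes such as de Sitter space. Its proof rests on a gauge-invariant light cone estimate which is sublinear in the supremum norm of the curvature. For slower accelerated expansion, including all accelerated power laws, we prove that the vacuum of the Mexican hat potential is nonlinearly stable.
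\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

As a classical field theory, the Standard Model couples a Yang-Mills connection to a Higgs field and a chiral spinor. Two of its features make the global Cauchy problem difficult. The energy of the spinor has no sign, so conservation of energy does not control the solution. Moreover, the Mexican hat potential is not conformally invariant. If an expanding spacetime is rescaled to a finite time interval, the masses of the particles become infinite at the end of that interval.

Branding and Sobak \cite{BS} constructed future global solutions on spacetimes of expanding type. They work with the conformal Higgs potential and with data for which all fields are small in $H^3$ or better. The purpose of this article is to remove the smallness of the bosonic fields and to treat the physical potential.

\subsection{Setting}

We adopt the framework of \cite{BS} and fix an integer $k\geq2$. Let $M=\mathbb R\times\Sigma$ be a four-dimensional spin spacetime with metric $h=-N^2\diff t^2+\bar g_t$, of expanding type with scale factor $s(t)$ and order $k+1$ \cite[Definition 4.1]{BS}. We use the following parts of this definition. The functions $N$ and $1/N$ are bounded, and $1/s\in(L^1\cap L^\infty)[0,\infty)$. In the time coordinate $\tau=\int_0^t1/s$, which ranges over a finite interval $[0,T)$, we have
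\[
\tilde h:=(Ns)^{-2}h=-\diff\tau^2+g_\tau .
\]
The metrics $g_\tau$ are uniformly equivalent and have injectivity radius bounded below. Uniformly in $\tau$, the difference $g_\tau-g_0$ is bounded in $C^{k+3}$, the curvature $\Riem_{g_\tau}$ and the second fundamental form $\sff$ are bounded in $C^{k+1}$, and $\nabla_\tau\sff$ is bounded in $C^k$.

Let $P\to M$ be a principal bundle with compact structure group $G$. Let $\rho:G\to\mathbf U(W)$ and $\chi$ be the Higgs and fermion representations, and let $\mathrm Y$ be a Yukawa map. The physical fields are a connection $\omega$ with curvature $F$, a Higgs field $\Phi_\ph$ and a twisted chiral spinor $\Psi_\ph$. We allow any potential
\begin{equation}\label{eq-pot}
U(\Phi_\ph)=m|\Phi_\ph|^2+\tfrac\lambda2|\Phi_\ph|^4,\qquad m\in C^\infty(M,\mathbb R).
\end{equation}
The conformal potential is $m=\frac16\Scal_h$, and the Mexican hat potential is $m=-\mu$ with a constant $\mu>0$. By \cite[Theorem 3.2, Proposition 3.7]{BS}, the Euler-Lagrange equations on $(M,h)$ are equivalent to the following system on $(M,\tilde h)$ for $\Phi=Ns\,\Phi_\ph$ and $\Psi=(Ns)^{3/2}\Psi_\ph$:
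\begin{equation}\label{eq-SM}
\left\{
\begin{aligned}
\diff_\omega^*F+\Re\langle\nabla\Phi\otimes\rho_*\Phi\rangle-\tfrac12\Im\langle\mathrm{Id}\cdot\Psi\otimes\chi_*\Psi\rangle&=0,\\
\Box\Phi-V\Phi-\lambda|\Phi|^2\Phi-\langle\Psi,i\mathrm Y^-\Psi\rangle&=0,\\
\slashed D_\omega\Psi+\mathrm Y_\Phi\Psi&=0.
\end{aligned}\right.
\end{equation}
Here
\[
V=\tfrac16\Scal_{\tilde h}+\nu,\qquad \nu=(Ns)^2\big(m-\tfrac16\Scal_h\big).
\]
Unless we say otherwise, norms and derivatives refer to $\tilde h$, and $D$ is the spatial covariant derivative. We write
\[
F=\diff\tau\wedge E+B,\qquad \Pi=\nabla_\tau\Phi,\qquad Z=D\Phi .
\]

As in \cite{BS}, we take $\omega=\sigma^0+\eta$, where $\sigma^0$ is a fixed smooth spatial connection of bounded geometry of order $k+1$ and $\eta$ is a spatial one-form. The vacuum of the Mexican hat potential is not square integrable if $\Sigma$ is non-compact. We therefore use the uniformly local spaces $H^j_\ul$, whose norm is the supremum of the $H^j$-norms over all unit balls. A \emph{data set} consists of
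\[
\eta^0,\ \Phi^0\in H^{k+1}_\ul,\qquad E^0,\ \Pi^0,\ \Psi^0\in H^k_\ul
\]
satisfying the Gauss constraint
\begin{equation}\label{eq-Gauss}
\Div E+\Re\langle\Pi,\rho_*\Phi\rangle-\tfrac12\Im\langle\partial_\tau\cdot\Psi,\chi_*\Psi\rangle=0 .
\end{equation}
A \emph{solution} is required to be bounded in these spaces on compact time intervals, and continuous in time with values in the corresponding local spaces. The \emph{size} of a data set is the gauge-invariant number
\[
\Vert(E^0,B^0,\Pi^0,\Psi^0)\Vert_{H^2_\ul}+\Vert\Phi^0\Vert_{H^3_\ul},
\]
computed with the initial connection. The integral of $|\Psi|^2$ over a region of a slice is the \emph{fermion number} of that region, and it is conformally invariant.

\subsection{Main results}

Our condition on the potential is that, for some $T_*\in[T,\infty)$,
\begin{equation}\label{eq-H}
\sup_{[0,T)\times\Sigma}\ell^{2+j}|D^j\nu|<\infty\quad(0\leq j\leq k),\qquad\text{where }\ell=T_*-\tau .
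\end{equation}

\begin{Thm}\label{thm-main}
Assume \eqref{eq-H}, and let either $\lambda>0$, or $\lambda=0$ and $T_*>T$. For every $R>0$ there are $\varepsilon,C>0$ with the following property. Every data set of size at most $R$ with
\[
\Vert\Psi^0\Vert_{L^2_\ul}\leq\varepsilon
\]
gives rise to a unique solution for all $t\in[0,\infty)$, and this solution satisfies
\begin{equation}\label{eq-decay}
|\Phi_\ph|\leq\frac C{s\ell},\qquad |F|_h\leq\frac C{(s\ell)^2},\qquad
|\Psi_\ph|\leq\frac{C\Vert\Psi^0\Vert_{L^2_\ul}^{1/4}}{(s\ell)^{3/2}} .
\end{equation}
If $T_*>T$, then $\eta,\Phi$ stay bounded in $H^{k+1}_\ul$ and $E,B,\Pi,\Psi$ stay bounded in $H^k_\ul$ as $t\to\infty$. If the data and $B^0$ lie in the global Sobolev spaces, then these statements also hold in the global spaces.
\end{Thm}

Here $|F|_h$ denotes the norm of the components of $F$ in an $h$-orthonormal frame adapted to the foliation. The constants depend on $R$, the background, the couplings and the bounds in \eqref{eq-H}. Let $H=\dot s/s$ be the Hubble rate.

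\begin{Cor}\label{cor-examples}
The conclusion of Theorem \ref{thm-main} holds in the following cases.
\begin{enumerate}
\item[(i)] The potential is conformal with $\lambda\geq0$, and $(M,h)$ is any spacetime of expanding type. Here $T_*=T+1$.
\item[(ii)] $m=\xi\Scal_h-\mu$ with arbitrary $\xi,\mu\in\mathbb R$, and $\lambda>0$, $N=1$. The functions $H,\dot H$ are bounded and $\liminf_{t\to\infty}H>0$. Here $T_*=T$.
\item[(iii)] $m=\xi\Scal_h$ with arbitrary $\xi\in\mathbb R$, and $\lambda>0$, $N=1$, $s=(1+t)^p$ with $p>1$. Here $T_*=T$.
\end{enumerate}
\end{Cor}

In case (i) we recover the decay rates of \cite[Theorem 1.1]{BS} with no restriction on the size of the bosonic fields. Case (ii) contains the Mexican hat potential on de Sitter space, for all values of the couplings with $\lambda>0$. The Higgs field does not have to be close to the vacuum, and it may have zeros.

For the Mexican hat potential, \eqref{eq-H} fails if $H\to0$. In this regime we prove that the vacuum is stable. We assume that $G$ acts transitively on the unit sphere of $W$, as it does for the Higgs doublet of the Standard Model. Where $\Phi\neq0$, we split $\Ad P=\fh\oplus\fm$ into the stabilizer of $\Phi$ and its orthogonal complement.

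\begin{Thm}\label{thm-slow}
Let $N=1$ and $m=-\mu$ with $\mu,\lambda>0$, and let $G$ act transitively on the unit sphere of $W$. Suppose that $H\geq0$, $\dot H\in L^1[0,\infty)$ and $H\to0$. There are $\varepsilon_0,C>0$ such that every data set with
\[
\varepsilon:=\big\Vert\big(E,\,B,\,\nabla_t\Phi_\ph,\,D\Phi_\ph,\,|\Phi_\ph|^2-\mu/\lambda,\,\Psi\big)\big|_{t=0}\big\Vert_{H^2_\ul}\leq\varepsilon_0
\]
gives rise to a unique solution for all $t\in[0,\infty)$. It satisfies
\[
\big||\Phi_\ph|^2-\mu/\lambda\big|+|\nabla\Phi_\ph|_h+|F_\fm|_h+|\Psi_\ph|\leq C\varepsilon s^{-3/2},\qquad |F_\fh|_h\leq C\varepsilon s^{-2}.
\]
\end{Thm}

Suppose that $N=1$, $H\geq0$ and $\dot H\in L^1\cap L^\infty$. Then $H$ has a limit, and either Corollary \ref{cor-examples}(ii) or Theorem \ref{thm-slow} applies. For such spacetimes, the physical Standard Model therefore has global solutions near its vacuum in the whole range $1/s\in L^1$.

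\begin{Rem}
In Theorem \ref{thm-main} the connection has one more derivative than its curvature. This is the relation between the regularities which was left open in \cite[Remark 6.4]{BS}.
\end{Rem}

\begin{Rem}
Two of the hypotheses are necessary, as one sees with the conformal potential and $g_\tau$ a fixed flat metric on $\mathbb T^3$.

If $\lambda<0$, homogeneous Higgs fields reduce to $\varphi''=|\lambda|\varphi^3$, and large ones blow up before $\tau=T$.

If $1/s\notin L^1$, the bound on $F$ fails for arbitrarily small data. Take $G=\mathbf U(1)$, $\mathrm Y=0$, $\Phi=0$ and $\omega=ia(\tau)\diff x^3$. Let $\Psi$ consist of two homogeneous Weyl spinors of equal chirality and modulus, with charges $\pm1$, which are eigenvectors of $e_0\cdot e_3$ with opposite eigenvalues. The Dirac equation only changes their phases. Their charge densities cancel and their currents add up. Thus $a''$ is a non-zero constant, and $s^2|F|_h$ is unbounded.
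\end{Rem}

\begin{Rem}
We do not obtain a large data result for the Mexican hat potential when $H\to0$. In that case the radius $s(T-\tau)$ of the event horizon is unbounded, and our estimates do not control the energy inside it. We also make no claim about large fermion number.
\end{Rem}

\subsection{Past and present}

The following results are closest to ours.
\begin{enumerate}
\item[(i)] Choquet-Bruhat and Christodoulou \cite{CC} solved the conformally invariant Yang-Mills-Higgs-Dirac system on Minkowski space for small data.
\item[(ii)] Eardley and Moncrief \cite{EM} proved global existence for large Yang-Mills-Higgs fields on Minkowski space. Chru\'sciel and Shatah \cite{CS} treated pure Yang-Mills fields on globally hyperbolic spacetimes.
\item[(iii)] Klainerman and Rodnianski \cite{KR} gave a gauge-invariant proof of the Eardley-Moncrief estimate by means of a Kirchhoff-Sobolev parametrix. See also \cite{Gh,Sh}.
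\item[(iv)] Taujanskas \cite{Ta} proved the decay of large, conformally invariant Yang-Mills-Higgs fields on Minkowski and de Sitter space. For large data decay on Minkowski space see also Wei, Yang and Yu \cite{WYY}.
\item[(v)] Dong, LeFloch and Wyatt \cite{DLW} proved the stability of the $\mathbf U(1)$ Higgs vacuum on Minkowski space. Liu, Oliynyk and Wang \cite{LOW} proved the stability of de Sitter-like solutions of the Einstein-Yang-Mills equations.
\item[(vi)] Branding and Sobak \cite{BS} obtained the small data theorem which we extend.
\end{enumerate}
The large data results in this list contain no spinor, and none of them gives bounds uniform in time for a non-conformal potential on an expanding spacetime.

We borrow several ideas from these works. The null structure of the wave equations, and the use of the Yang-Mills equation to compute the divergence of the potential in a radial gauge, are due to \cite{EM}. The representation formula of \S\ref{sec-cones} and the use of Hardy's inequality in it follow \cite{KR,Sh}. The corrected energy in \S\ref{sec-slow} adapts a familiar device for damped wave equations, cf.\ \cite{Ri}.

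These light cone arguments give an inequality which is linear in $\Vert F\Vert_{L^\infty}$. Under \eqref{eq-H} it would have to be iterated over infinitely many dyadic intervals in $\ell$, and a constant factor would be lost each time. Our main step is to make the inequality sublinear, by means of a div-curl system for the connection on the spherical sections of the cone.

\subsection{Organization}

We fix conventions in \S\ref{sec-conv} and describe the structure of the equations in \S\ref{sec-structure}. The light cone estimate is proved in \S\ref{sec-cones}, and \S\ref{sec-energy} derives the a priori bounds from it. The proofs of the main results are completed in \S\ref{sec-proofs}.

\section{Conventions and preliminaries}\label{sec-conv}

\subsection{Derivatives}

The symbol $\nabla$ denotes the Levi-Civita connection of $\tilde h$ twisted by $\omega$, and $\Box=\tr\nabla^2$. We define $D$ with the intrinsic Levi-Civita or spin connection of the slices, and let it act on spacetime tensors through their spatial components. Both $D$ and $\nabla_\tau$ preserve the positive-definite inner products determined by $\partial_\tau$, as well as Clifford multiplication by $\partial_\tau$. All norms refer to these inner products.

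We write $v*v'$ for bilinear expressions with parallel coefficients. In spatial directions $\nabla v=Dv+\sff*v$, and
\begin{equation}\label{eq-comm}
[\nabla_\tau,D]v=E*v+\sff*Dv+D\sff*v,\qquad [D,D]v=B*v+\Riem_g*\,v .
\end{equation}
Energy identities at the top order of regularity are justified by Friedrichs' mollifier lemma.

\subsection{Scale-invariant local norms}

Let $\mathfrak B_x(\tau)$ be the $g_0$-ball with centre $x$ and radius $c\,\ell(\tau)$, where $c$ is a large constant depending on the background. We assign weight $1$ to $\Phi$ and $\ell^{-1}$, weight $\frac32$ to $\Psi$, and weight $2$ to $F$ and $V$. Each derivative adds $1$, and weights add under products. For a field $v$ of weight $n$ we set
\[
[v]_q(\tau)=\ell^{\,n-3/q}\sup_{x\in\Sigma}\Vert v(\tau)\Vert_{L^q(\mathfrak B_x(\tau))},\qquad [v]_{H^j}=\sum_{i\leq j}[D^iv]_2 .
\]
Since $\ell\leq T_*$, a term may always be counted as having a larger weight. By \eqref{eq-H}, $[D^jV]_\infty\lesssim1$ for $j\leq2$.

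Each $\mathfrak B_x(\tau)$ is covered by a bounded number of small coordinate balls of radius comparable to $\ell$. Kato's inequality, the Euclidean Sobolev inequalities and an integration by parts therefore give
\begin{equation}\label{eq-Sob}
\begin{gathered}
{}[v]_6\lesssim[v]_{H^1},\qquad [v]_\infty\lesssim[v]_4+[Dv]_4,\\
[v]_{H^1}\lesssim[v]_2^{1/2}[v]_{H^2}^{1/2},\qquad [v]_\infty\lesssim[v]_2^{1/4}[v]_{H^2}^{3/4}.
\end{gathered}
\end{equation}
The constants are independent of $\tau$ and $\omega$.

\section{Geometric structure of the equations}\label{sec-structure}

\subsection{The equations as a first order system}

Put $w=\sqrt{\lambda/2}\,|\Phi|^2$ and $X=(E,B,\Pi,Z,w)$, so that $X$ has weight $2$. The equations \eqref{eq-SM} and the Bianchi identity give
\begin{equation}\label{eq-first}
\begin{aligned}
\nabla_\tau E_i&=D^jB_{ji}-\Re\langle Z_i,\rho_*\Phi\rangle+\Psi*\Psi+\sff*E,\\
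\nabla_\tau B_{ij}&=D_iE_j-D_jE_i+\sff*B,\\
\nabla_\tau\Pi&=D^jZ_j-\sqrt{2\lambda}\,w\Phi-V\Phi+\Psi*\Psi+\sff*\Pi,\\
\nabla_\tau Z_i&=D_i\Pi+\rho_*(E_i)\Phi+\sff*Z,\\
\partial_\tau w&=\sqrt{2\lambda}\,\Re\langle\Phi,\Pi\rangle,\\
\nabla_\tau\Psi&=\partial_\tau\cdot e^j\cdot D_j\Psi+\partial_\tau\cdot\mathrm Y_\Phi\Psi+\sff*\Psi .
\end{aligned}
\end{equation}
Thus both $v=X$ and $v=\Psi$ solve a system of the form
\begin{equation}\label{eq-sym}
\nabla_\tau v=\cA^jD_jv+\cB v+\cC v+\cG .
\end{equation}
Here $\cA$ is parallel and symmetric, with $\Vert\cA(\nn)\Vert\leq1$ for unit vectors $\nn$, and $\cC$ is bounded in terms of the background. The essential point is that $\cB$, which is real-linear in $\Phi$, is \emph{skew-symmetric}. It contains the masses generated by the Higgs field, which therefore drop out of the energy identities. The sources are $\cG=V*\Phi+\Psi*\Psi$ for $X$, and $\cG=0$ for $\Psi$.

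By \eqref{eq-comm} and $D\cB=Z*{}$, the derivatives $Dv$ and $D^2v$ also solve systems of the form \eqref{eq-sym}. Their sources are
\begin{equation}\label{eq-Gj}
\cG^{(1)}=D\cG+X*v+\mathcal O*v,\qquad \cG^{(2)}=D\cG^{(1)}+X*Dv+\mathcal O*Dv,
\end{equation}
where $\mathcal O$ stands for background tensors bounded in $C^1$.

Given a spatial orthonormal frame $\nn,e_1,e_2$, let $L=-\partial_\tau+\nn$ and $\Lb=-\partial_\tau-\nn$. The \emph{good components} of $X$ are
\[
X_{\rm g}=\big(F(L,e_A),\ F(\partial_\tau,\nn),\ F(e_1,e_2),\ \nabla_L\Phi,\ \nabla_{e_A}\Phi\big)_{A=1,2},
\]
and $F_{\rm g}$ denotes those which come from $F$. Completing squares, we find
\begin{equation}\label{eq-fluxdensity}
|X|^2-\Re\langle\cA(\nn)X,X\rangle=|X_{\rm g}|^2+w^2 .
\end{equation}

\subsection{The equations as waves}

The wave equation for $\nabla\Phi$ contains $\partial_\tau V$, on which we have made no assumption. To remove this term we set
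\[
f=\int_0^\tau V\,\diff\tau',\qquad u=\big(F,\ \nabla\Phi+f\Phi\,\diff\tau\big),\qquad \hat u=|u|+\ell^{-1}|\Phi| .
\]
Then $|D^jf|\lesssim\ell^{-1-j}$ for $j\leq2$. In particular $|F|+|\nabla\Phi|\lesssim\hat u$.

\begin{Lem}\label{lem-wave}
For every choice of $\nn$,
\[
|\Box u|\lesssim\big(|X_{\rm g}|+\ell^{-2}+|\Phi|^2\big)\hat u+|\Psi||D\Psi|+\big(\ell^{-1}+|\Phi|\big)|\Psi|^2 .
\]
\end{Lem}

\begin{proof}
By \cite[Theorem 3.4]{BS}, $\Box F$ is a linear combination of
\[
[F^\alpha{}_\mu,F_{\alpha\nu}],\qquad\Re\langle\nabla_\mu\Phi,\rho_*\nabla_\nu\Phi\rangle,\qquad\Riem_{\tilde h}*\,F,\qquad F*\Phi*\Phi,\qquad\Psi*\nabla\Psi .
\]
Commuting derivatives gives
\[
\Box\nabla_\nu\Phi=2\rho_*(F_{\mu\nu})\nabla^\mu\Phi+\rho_*(\nabla^\mu F_{\mu\nu})\Phi+\Ric_{\tilde h}*\,\nabla\Phi+\nabla_\nu\Box\Phi .
\]
We insert \eqref{eq-SM} here, and we use the Dirac equation to replace $\nabla_\tau\Psi$. This produces the term $\partial_\tau V\,\Phi\,\diff\tau$. Since $\Box f=-\partial_\tau V+O(\ell^{-3})$, it cancels against a term in $\Box(f\Phi\,\diff\tau)$. The remainder of $\Box(f\Phi\,\diff\tau)$ is bounded by
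\[
\ell^{-3}|\Phi|+\ell^{-2}|\nabla\Phi|+\ell^{-1}|\Box\Phi| .
\]
All terms now satisfy the stated bound, except possibly the three which are quadratic in $(F,\nabla\Phi)$.

For these, write $F=L^\flat\wedge\underline\alpha+O(|X_{\rm g}|)$ and $\nabla\Phi=L^\flat\otimes z+O(|X_{\rm g}|)$, where $\underline\alpha$ is a combination of $e^1,e^2$. The products of the leading parts vanish, because $L$ is null and orthogonal to $e_A$, and because $\sum_A[\underline\alpha_A,\underline\alpha_A]=0$ and $\Re\langle z,\rho_*z\rangle=0$. Hence the three terms are $O(|X_{\rm g}|\hat u)$.
\end{proof}

\section{Light cones in Gaussian foliations}\label{sec-cones}

\subsection{Geometry of small cones}

Fix a point $p=(\tau_p,x_p)$. For $\theta\in\Sph$ let $r\mapsto\gamma(r,\theta)$ be the past null geodesic from $p$ in direction $\theta$, parametrized by $r=\tau_p-\tau$. Let $S_r=\gamma(r,\Sph)$, and denote its induced metric by $r^2\hat g_r$.

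\begin{Lem}\label{lem-cone}
There is $r_0>0$, independent of $p$, such that the following holds uniformly for $r\leq\min(r_0,\tau_p)$. In a suitable chart, $S_r$ is parametrized by $r\hat x(r,\theta)$ with $\hat x=\theta+O(r)$ in $C^3(\Sph)$. The metric $\hat g_0$ is round, $\partial_r\hat g_r$ is bounded in $C^2(\Sph)$, and $r\partial_r^2\hat g_r$ is bounded.
\end{Lem}

\begin{proof}
Since the injectivity radius of $g_0$ is bounded below and its curvature is bounded in $C^3$, there are harmonic charts of uniform size in which $g_0$ is bounded in $C^4$ \cite{HH}. In these charts $g$, $\partial_\tau g$ and $\partial_\tau^2g$ are bounded in the spatial norms $C^4$, $C^3$ and $C^2$ respectively. After an affine change of coordinates, $x_p=0$ and $g_{\tau_p}(x_p)$ is Euclidean.

The geodesics solve Hamilton's equations for the Hamiltonian $|\xi|_{g_{\tau_p-r}}$, with $x(0)=0$ and $\xi(0)=\theta$. For small $r$, the solution $(x,\xi)$ is therefore bounded in $C^3(\Sph)$, and hence so is $\partial_r^2x$. As $\partial_rx(0)=\theta$, Taylor's formula shows that $\partial_r\hat x$ and $r\partial_r^2\hat x$ are bounded in $C^3(\Sph)$. The claims follow from $(\hat g_r)_{AB}=g(\partial_A\hat x,\partial_B\hat x)$.
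\end{proof}

By the Gauss lemma, $\partial_r\gamma=L=-\partial_\tau+\nn$, where $\nn$ is the outer unit normal of $S_r$ in its slice. On the cone we always define the good components with this $\nn$. We put
\[
\delta=\ell(\tau_p),\qquad\text{so that}\qquad \ell=\delta+r\quad\text{on }S_r .
\]
We write $|v|_q=|v|_q(r)$ for the norm of $v\circ\gamma(r,\cdot)$ in $L^q(\Sph,\diff\theta)$.

The sphere $S_r$ is a union of boundedly many uniformly Lipschitz graphs. Integrating along coordinate segments of length comparable to $\ell$, we get
\[
\int_{S_r}\phi\lesssim\int_{\mathfrak B_{x_p}}\big(|D\phi|+\ell^{-1}\phi\big)
\]
for functions $\phi\geq0$. With $\phi=|v|^2$ and $\phi=|v|^4$, this gives for a field of weight $n$
\begin{equation}\label{eq-trace}
|v|_2\lesssim\frac\ell r\,\ell^{-n}\,[v]_2^{1/2}[v]_{H^1}^{1/2},\qquad
|v|_4\lesssim\Big(\frac\ell r\Big)^{1/2}\ell^{-n}\,[v]_{H^1}.
\end{equation}

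\subsection{A pointwise estimate}

The next result uses no field equations. We denote by $\slashed\nabla$ the restriction of $\nabla$ to directions tangent to $S_r$.

\begin{Prop}\label{prop-Kirchhoff}
Let $\omega=\sigma^0+\eta$ with $\eta\in C^0H^3_\loc\cap C^1H^2_\loc\cap C^2H^1_\loc$, and put $J=\diff_\omega^*F$. Let $u\in C^0H^2_\loc\cap C^1H^1_\loc\cap C^2L^2_\loc$ be a tensor field with values in an associated bundle, with $\Box u\in C^0H^1_\loc$. Let $0<r_p\leq\min(r_0,\tau_p)$. Suppose that a bounded function $y(r)\geq r|F_{\rm g}|_2$ and a constant $A_0\geq1$ satisfy
\begin{equation}\label{eq-A0}
\int_0^{r_p}y^2\,\diff r\leq\frac{A_0}\delta,\qquad
\int_0^rr'^2|J(L)|_{4/3}\,\diff r'\leq A_0\Big(\frac r\delta\Big)^{1/2}\quad(r\leq r_p).
\end{equation}
Then for every $\Lambda\geq1$,
\begin{equation}\label{eq-Kirchhoff}
\begin{aligned}
|u(p)|\leq{}&C\big(|u|_1+r_p|\nabla u|_1\big)(r_p)+C\int_0^{r_p}r|\Box u|_1\,\diff r\\
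&+C_\Lambda\int_0^{r_p}\big(y+(\delta r)^{-1/2}\big)|u|_4\,\diff r
+C\delta^{-1/2}\Big(\int_{\Lambda\delta}^{r_p}r^2|\slashed\nabla u|_2^2\,\diff r\Big)^{1/2}.
\end{aligned}
\end{equation}
The last term is absent if $\Lambda\delta\geq r_p$. The constant $C$ depends only on $A_0$, the bundle and the background, while $C_\Lambda$ depends also on $\Lambda$.
\end{Prop}

\begin{proof}
We first assume that $\eta$ and $u$ are smooth in space.

\emph{Step 1: representation formula.}
From $\nabla_Y\partial_\tau=-\sff(Y)$ we compute
\[
\nabla_LL=\kappa L,\qquad\nabla_L\Lb=-\kappa\Lb+\zeta,
\]
where $\kappa=\sff(\nn,\nn)$ and $\zeta$ is the part of $2\sff(\nn)$ tangent to $S_r$. Write the area form of $\hat g_r$ as $\varpi^2\diff\theta$. The expansions of $L$ and $\Lb$ are
\[
\Theta=\frac2r+\frac{2\partial_r\varpi}\varpi,\qquad\underline\Theta=-\Theta+2(\tr\sff-\kappa).
\]
Let $\mathcal R$ be the curvature of $\nabla$, and let $\slashed\Delta$ be the Laplacian of $\slashed\nabla$ on $S_r$. Expanding $\Box$ in the frame $L,\Lb,e_1,e_2$ gives
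\[
\Box u=-\nabla_L\nabla_{\Lb}u-\big(\kappa+\tfrac12\Theta\big)\nabla_{\Lb}u-\tfrac12\underline\Theta\nabla_Lu+\slashed\Delta u+\nabla_\zeta u+\tfrac12\mathcal R(L,\Lb)u .
\]
Put $\beta=r\varpi\exp\int_0^r\kappa$ and $\beta_1=-\frac12\beta\underline\Theta$. Then $\partial_r\beta=(\kappa+\frac12\Theta)\beta$. By Lemma \ref{lem-cone}, $\beta\simeq r$, $\beta_1|_{r=0}=1$ and $\partial_r\beta_1=O(1)$.

Let $\Upsilon$ be a section of the dual bundle along the cone which is parallel along the generators and equals a given unit vector at $p$. Then $|\Upsilon|\lesssim1$. We pair the formula for $\Box u$ with $\beta\Upsilon$ and integrate with respect to $\diff r\,\diff\theta$. The result is
\begin{equation}\label{eq-rep}
\begin{aligned}
4\pi\langle\Upsilon,u\rangle(p)={}&\int_{\Sph}\big\langle\Upsilon,\beta_1u-\beta\nabla_{\Lb}u\big\rangle\big|_{r=r_p}\diff\theta+\int_0^{r_p}\mathcal T\,\diff r\\
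&+\int_0^{r_p}\!\!\int_{\Sph}\big\langle\Upsilon,\tfrac12\beta\mathcal R(L,\Lb)u-(\partial_r\beta_1)u-\beta\Box u\big\rangle\,\diff\theta\,\diff r,
\end{aligned}
\end{equation}
where
\[
\mathcal T(r)=\frac1r\int_{\Sph}b\,\big\langle\Upsilon,\hat\Delta u+\hat g^{AB}\zeta_A\nabla_Bu\big\rangle\,\diff v_{\hat g_r}.
\]
Here $\hat\Delta=r^2\slashed\Delta$, the function $b=\varpi^{-1}\exp\int_0^r\kappa$ is $1+O(r)$ in $C^2(\Sph)$, and $\zeta_A=\tilde h(\zeta,\partial_A\gamma)$ is $O(r)$ in $C^1(\Sph)$.

We have $|\mathcal R(L,\Lb)|\lesssim1+|F_{\rm g}|$ and $1\lesssim(\delta r)^{-1/2}$. Hence all terms in \eqref{eq-rep}, except the one with $\mathcal T$, are bounded by the right-hand side of \eqref{eq-Kirchhoff}.

\emph{Step 2: the connection on the spheres.}
We trivialize all bundles along the cone by parallel transport from $p$, so that $\Upsilon$ is constant. The pullback of the Levi-Civita connection form has $r$-derivative $\Riem_{\tilde h}(L,\partial_A\gamma)$, and is thus $O(r^2)$ in $C^1(\Sph)$. The pullback of $\omega$ is a family $a(r)$ of $\mathfrak g$-valued one-forms on $\Sph$ with $a(0)=0$.

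Let $*_r$ be the Hodge star of $\hat g_r$ on one-forms, which agrees with that of $r^2\hat g_r$. Then
\[
\gamma^*F=\diff r\wedge\alpha+\mathsf f,\qquad\gamma^*(\star F)=\pm\diff r\wedge*_r\alpha+\mathsf f' ,
\]
where $\alpha=\partial_ra$ and $\mathsf f,\mathsf f'$ are two-forms on $\Sph$. Only good components occur here. Measured in the round metric,
\[
|\alpha|_2\lesssim y,\qquad|\mathsf f|_2+|\mathsf f'|_2\lesssim ry,\qquad|a|_2\lesssim\int_0^ry\,\diff r' .
\]
Let $\slashed{\diff}$ be the exterior derivative on $\Sph$. The definition of the curvature gives
\[
\slashed{\diff}a=\mathsf f-\tfrac12[a\wedge a]=\mathsf f-\int_0^r[a\wedge\alpha]\,\diff r' .
\]
The pullback of $\diff_\omega{\star F}=\pm{\star J}$ reads
\[
\slashed{\diff}{*_r\alpha}=\pm\partial_r\mathsf f'-[a\wedge*_r\alpha]+O(r^2|J(L)|).
\]
Since $\partial_r(*_ra)=*_r\alpha+(\partial_r*_r)a$, we obtain
\[
\slashed{\diff}{*_ra}=\pm\mathsf f'+\int_0^r\Big(\slashed{\diff}\big((\partial_{r'}*_{r'})a\big)-[a\wedge*_{r'}\alpha]+O(r'^2|J(L)|)\Big)\diff r' .
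\]

Put $\mathfrak a(r)=\Vert a(r)\Vert_{W^{1,4/3}(\Sph)}$. The sphere carries no harmonic one-forms, so the Calder\'on-Zygmund estimate gives
\[
\mathfrak a\lesssim|\slashed{\diff}a|_{4/3}+|\slashed{\diff}{*_ra}|_{4/3}.
\]
The constant is uniform if $r_0$ is small, because $\hat g_r$ is then $C^1$-close to the round metric. By the Sobolev inequality $|a|_4\lesssim\mathfrak a$. The commutator terms are therefore bounded in $L^{4/3}$ by $|a|_4|\alpha|_2\lesssim\mathfrak a\,y$. We arrive at the linear inequality
\[
\mathfrak a(r)\lesssim ry(r)+(r/\delta)^{1/2}+\int_0^r(1+y)\,\mathfrak a\,\diff r' .
\]
For $r\leq\Lambda\delta$, the first bound in \eqref{eq-A0} gives
\[
\int_0^r(1+y)\,\diff r'\leq C_\Lambda,\qquad\int_0^r(1+y)\,r'y\,\diff r'\leq C_\Lambda(r/\delta)^{1/2}.
\]
Gronwall's inequality now yields
\begin{equation}\label{eq-a}
\mathfrak a(r)\leq C_\Lambda\big(ry(r)+(r/\delta)^{1/2}\big),\qquad|a|_2\leq C_\Lambda\qquad(r\leq\Lambda\delta).
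\end{equation}

\emph{Step 3: the angular term.}
For $r\leq\Lambda\delta$ we move all derivatives in $\mathcal T$ onto $b\Upsilon$ and $\zeta$. Using $\big||a|^2\big|_{4/3}\leq|a|_2|a|_4$ and \eqref{eq-a}, we get
\[
|\mathcal T|\lesssim r^{-1}\big(r+(1+|a|_2)\,\mathfrak a\big)|u|_4\leq C_\Lambda\big(y+(\delta r)^{-1/2}\big)|u|_4 .
\]
For $r>\Lambda\delta$ we integrate by parts only once, which gives
\[
|\mathcal T|\lesssim\Big(1+\frac1r\int_0^ry\,\diff r'\Big)\,r|\slashed\nabla u|_2 .
\]
By Hardy's inequality and \eqref{eq-A0}, the bracket has norm $O(\delta^{-1/2})$ in $L^2(0,r_p)$. The Cauchy-Schwarz inequality produces the last term of \eqref{eq-Kirchhoff}.

\emph{Step 4: approximation.}
In the general case we mollify $\eta$ and $u$ in the spatial variables of a chart. The mollified fields converge in the stated spaces, and $\Box u$ converges in $L^1H^1_\loc$ by Friedrichs' lemma. Consequently $F$ and $u$ converge locally uniformly, and $J$ and $\nabla u$ converge in $C^0H^1_\loc$. By \eqref{eq-trace}, the conditions \eqref{eq-A0} hold for the approximations with $2A_0$ and $y+o(1)r$, and every term in \eqref{eq-Kirchhoff} converges.
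\end{proof}

\section{Standard Model energy estimates}\label{sec-energy}

Throughout this section we make the assumptions of Theorem \ref{thm-main} on the potential. We measure a solution by the gauge-invariant quantity
\[
\cN=[\Phi]_2+[X]_{H^2}+[\Psi]_{H^2}.
\]

\begin{Thm}\label{thm-apriori}
For every $R$ there are $\varepsilon,C>0$ such that every solution with $\cN(0)\leq R$ and $[\Psi]_2(0)\leq\varepsilon$ satisfies $\cN\leq C$ and $[\Psi]_2\leq C[\Psi]_2(0)$ on its interval of existence.
\end{Thm}

The theorem follows from an estimate on intervals of fixed length. What matters is that such an interval may extend up to $T$, where $\ell$ can vanish.

\begin{Prop}\label{prop-step}
For every $R\geq1$ there are $\varepsilon(R),R'(R)>0$ with the following property. If a solution on $[\tau_0,\tau_1]\subset[0,T)$ with $\tau_1-\tau_0\leq r_0$ satisfies $\cN(\tau_0)\leq R$ and $[\Psi]_2(\tau_0)\leq\varepsilon(R)$, then $\cN\leq R'(R)$ on $[\tau_0,\tau_1]$.
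\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm-apriori}]
Lemma \ref{lem-energy} below gives $[\Psi]_2\leq C_0[\Psi]_2(0)$, with $C_0$ depending only on the background. Put $R_0=\max(R,1)$ and $R_{i+1}=R'(R_i)$. Choose $\varepsilon$ with $C_0\varepsilon\leq\varepsilon(R_i)$ for all $i\leq T/r_0$, and apply Proposition \ref{prop-step} on consecutive intervals.
\end{proof}

\subsection{General energy estimate}

\begin{Lem}\label{lem-energy}
Let $v$ have weight $n$ and solve \eqref{eq-sym} on $[\tau_0,\tau_1]$. Put $Q=[v]_2(\tau_0)+\sup[\cG]_2$, where $\cG$ has weight $n+1$. If $n>\frac32$, or if $n=\frac32$ and $\cG=0$, then
\[
\sup[v]_2\leq C_0Q .
\]
If $n>\frac32$ and $v\in C^0H^1_\loc$, then on every cone with $\tau_p\leq\tau_1$ and $r_p=\tau_p-\tau_0\leq r_0$,
\begin{equation}\label{eq-flux}
\int_\varrho^{r_p}\!\!\int_{S_r}\big(|v|^2-\Re\langle\cA(\nn)v,v\rangle\big)\,\diff r\leq C_0Q^2(\delta+\varrho)^{3-2n}\qquad(0\leq\varrho\leq r_p).
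\end{equation}
The constant $C_0\geq1$ depends on $n$, the background and $\sup|\cC|$, but not on $\cB$ or $\omega$.
\end{Lem}

\begin{proof}
Since $\cB$ is skew,
\[
\partial_\tau|v|^2=\Div\Re\langle\cA v,v\rangle+2\Re\langle\cC v+\cG,v\rangle .
\]
We multiply by $\phi(\operatorname{dist}_{g_0}(x,\cdot)-c\ell)$, where $\phi$ is non-increasing and approximates the indicator function of $(-\infty,0]$. For large $c$, the terms with $\phi'$ have a favourable sign. Hence
\begin{equation}\label{eq-diffineq}
\frac{\diff}{\diff\tau}\Vert v\Vert_{L^2(\mathfrak B_x(\tau))}\leq C\Vert v\Vert_{L^2(\mathfrak B_x(\tau))}+\ell^{\frac12-n}[\cG]_2
\end{equation}
in the sense of distributions. The first claim follows from Gronwall's inequality, because $T<\infty$ and $\int_{\tau_0}^\tau\ell^{\frac12-n}\lesssim\ell(\tau)^{\frac32-n}$ for $n>\frac32$.

For the second claim we integrate the same identity over the part of the solid cone with $r\geq\varrho$. Its slices lie in $\mathfrak B_{x_p}(\tau)$. The flux is therefore bounded by a constant times
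\[
Q^2\Big(\ell(\tau_0)^{3-2n}+\int_\varrho^{r_p}(\delta+r)^{2-2n}\,\diff r\Big)\lesssim Q^2(\delta+\varrho)^{3-2n}.\qedhere
\]
\end{proof}

We now prove Proposition \ref{prop-step} by a continuity argument. Let $C_0$ be the largest of the constants in Lemma \ref{lem-energy} for $\Psi$, $D\Psi$ and $D^2\Psi$. We assume that
\begin{equation}\label{eq-boot}
[\Psi]_{H^2}\leq5C_0R\quad\text{on }[\tau_0,\tau_1],
\end{equation}
and we show that this bound improves. For the rest of the section, suprema are taken over $[\tau_0,\tau_1]$. Implicit constants may depend on $R$, but not on $\tau_0$, $\tau_1$ or $\varepsilon\leq1$. By \eqref{eq-Sob} we have $[\Psi]_\infty\lesssim1$.

\subsection{Bosonic energy and flux}

Let $\lambda>0$. Then $[\Phi]_2\lesssim[\Phi]_4\lesssim[w]_2^{1/2}$, so the source of $X$ satisfies $[\cG]_2\lesssim1+[X]_2^{1/2}$. Lemma \ref{lem-energy} gives $\sup[X]_2\lesssim1+\sup[X]_2^{1/2}$, and hence $[X]_2\lesssim1$.

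If $\lambda=0$ and $T_*>T$, then $\ell\simeq1$ and $V$ is bounded. We adjoin $\Phi$ to $X$, and regard $V\Phi$ and the right-hand side of $\nabla_\tau\Phi=\Pi$ as parts of the term $\cC v$. The lemma then gives the same bound.

In both cases, using also \eqref{eq-Sob}, \eqref{eq-fluxdensity} and \eqref{eq-flux}, we obtain
\begin{equation}\label{eq-level0}
[X]_2+[\Phi]_6+[\hat u]_2\lesssim1,\qquad\int_0^{r_p}y^2\,\diff r\lesssim\frac1\delta\quad\text{for }y=r|X_{\rm g}|_2 .
\end{equation}

\subsection{First derivatives}

Define
\[
K=1+\sup[\hat u]_\infty .
\]
This number is finite, because $\tau_1<T$ and $H^2_\ul\subset L^\infty$. Lemma \ref{lem-wave} and \eqref{eq-level0} give $[\Box u]_2\lesssim K$.

By \eqref{eq-comm}, the pair $v=(\nabla_\tau u,Du)$ solves a system of the form \eqref{eq-sym} with $\cB=0$ and
\[
|\cG|\lesssim|\Box u|+(1+|F|)|u| .
\]
It has weight $3$, and its flux density is $|\nabla_\tau u-D_\nn u|^2+\sum_A|D_{e_A}u|^2$. At time $\tau_0$, the equations \eqref{eq-first} and $\cN(\tau_0)\leq R$ give
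\begin{equation}\label{eq-initial}
[u]_{H^1}(\tau_0)+[\nabla u]_{H^1}(\tau_0)\lesssim1 .
\end{equation}
Lemma \ref{lem-energy} thus applies with $Q\lesssim K$. We also have $|\nabla_{e_A}u-D_{e_A}u|\lesssim|u|\lesssim K\ell^{-2}$ and $|D\hat u|\leq|Du|+\ell^{-1}|Z|$. It follows that
\begin{equation}\label{eq-level1}
[\hat u]_{H^1}\lesssim K,\qquad\int_\varrho^{r_p}r^2|\slashed\nabla u|_2^2\,\diff r\lesssim K^2(\delta+\varrho)^{-3}.
\end{equation}

\subsection{The supremum norm}

We apply Proposition \ref{prop-Kirchhoff} at a point $p$ with $\tau_0<\tau_p\leq\tau_1$, taking $r_p=\tau_p-\tau_0$. Its regularity assumptions follow from the equations. By \eqref{eq-trace},
\[
|\Phi|_4\lesssim(r\ell)^{-1/2},\qquad|D\Psi|_4\lesssim r^{-1/2}\ell^{-2},\qquad|\hat u|_2\lesssim r^{-1}\ell^{-1}K^{1/2}.
\]
Interpolating the last bound with $|\hat u|_\infty\leq K\ell^{-2}$ gives the sublinear estimate
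\begin{equation}\label{eq-sublinear}
|\hat u|_4\lesssim|\hat u|_2^{1/4}|\hat u|_\infty^{3/4}\lesssim(\ell/r)^{1/4}\ell^{-2}K^{7/8}.
\end{equation}

The Yang-Mills equation shows that $|J(L)|\lesssim|\Phi||\nabla_L\Phi|+|\Psi|^2$. Hence
\[
r^2|J(L)|_{4/3}\lesssim r|\Phi|_4\,y+r^2\ell^{-3}\lesssim y+(\delta r)^{-1/2}.
\]
Together with \eqref{eq-level0}, this verifies \eqref{eq-A0} with $A_0\lesssim1$.

We now estimate the terms in \eqref{eq-Kirchhoff}. By \eqref{eq-initial} and \eqref{eq-trace}, the boundary term is $O(\ell(\tau_0)^{-2})$, and therefore $O(\delta^{-2})$. By Lemma \ref{lem-wave},
\[
r|\Box u|_1\lesssim(y+\ell^{-1})|\hat u|_4+\ell^{-3},
\]
where $\ell^{-1}\leq(\delta r)^{-1/2}$ and $\int_0^{r_p}\ell^{-3}\diff r\leq\delta^{-2}$. Next we use \eqref{eq-sublinear}, \eqref{eq-level0} and the substitution $r=\delta x$ to obtain
\begin{multline*}
\int_0^{r_p}\big(y+(\delta r)^{-1/2}\big)|\hat u|_4\,\diff r\\
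\lesssim\frac{K^{7/8}}{\delta^2}\bigg(\Big(\int_0^\infty\frac{\diff x}{x^{1/2}(1+x)^{7/2}}\Big)^{1/2}+\int_0^\infty\frac{\diff x}{x^{3/4}(1+x)^{7/4}}\bigg)\lesssim\frac{K^{7/8}}{\delta^2}.
\end{multline*}
By \eqref{eq-level1} with $\varrho=\Lambda\delta$, the last term in \eqref{eq-Kirchhoff} is $O(\Lambda^{-3/2}K\delta^{-2})$.

Finally, \eqref{eq-Sob} gives $[\Phi]_\infty\lesssim[\Phi]_4+[Z]_4\lesssim K^{1/2}$. Taking the supremum of $\delta^2\hat u(p)$ over $p$, we conclude that
\[
K\leq C_\Lambda K^{7/8}+C\Lambda^{-3/2}K,
\]
where $C$ does not depend on $\Lambda$. We fix $\Lambda$ with $C\Lambda^{-3/2}\leq\frac12$. Then $K\lesssim1$, that is,
\begin{equation}\label{eq-Linfty}
[\Phi]_\infty+[X]_\infty\lesssim1 .
\end{equation}

\subsection{Higher derivatives and the Dirac energy}

We apply Lemma \ref{lem-energy} to the differentiated systems, whose sources are given by \eqref{eq-Gj}. For $v=X$, the bounds \eqref{eq-boot}, \eqref{eq-level0} and \eqref{eq-Linfty} give $[\cG^{(1)}]_2\lesssim1$. Hence $[DX]_2\lesssim1$. This implies $[\cG^{(2)}]_2\lesssim1$, since $D^2\Phi=DZ$. Hence also $[D^2X]_2\lesssim1$.

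For $v=\Psi$, we have $[\Psi]_2\leq C_0\varepsilon$. By \eqref{eq-Sob} and \eqref{eq-boot},
\[
[\cG^{(1)}]_2+[\cG^{(2)}]_2\lesssim(1+[X]_\infty)[\Psi]_{H^1}+[DX]_2[\Psi]_\infty\lesssim\varepsilon^{1/4}.
\]
The lemma therefore gives
\[
[\Psi]_{H^2}\leq3C_0R+C(R)\,\varepsilon^{1/4}\leq4C_0R
\]
if $\varepsilon\leq\varepsilon(R)$. This improves \eqref{eq-boot}.

The norms $\Vert D^j\Psi\Vert_{L^2(\mathfrak B_x(\tau))}$ are continuous in $\tau$. By \eqref{eq-diffineq}, their rate of increase on a compact interval of existence is bounded independently of $x$. Thus $\sup_{[\tau_0,\tau]}[\Psi]_{H^2}$ is continuous in $\tau$, and \eqref{eq-boot} holds on the whole interval. The bounds obtained above then prove Proposition \ref{prop-step}.\qed

\section{Proof of the main theorems}\label{sec-proofs}

\subsection{Local existence}

\begin{Prop}\label{prop-local}
Let $V$ be bounded in the spatial $C^k$-norm on compact subintervals of $[0,T)$. Then every data set gives rise to a unique maximal solution. Suppose that, on an interval of existence $[0,\tau_1)$, the fields $X,\Phi,\Psi$ are bounded and $V$ is bounded in $C^k$. Then
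\[
\Vert(\eta,\Phi)\Vert_{H^{k+1}_\ul}+\Vert(E,B,\Pi,\Psi)\Vert_{H^k_\ul}
\]
is bounded on $[0,\tau_1)$, and the solution extends beyond $\tau_1$ if $\tau_1<T$. The same holds in the global Sobolev spaces if the data and $B^0$ belong to them.
\end{Prop}

\begin{proof}
We follow \cite[\S6.1]{BS}, except that we keep the Dirac equation in first order form. Let $D^0$, $\diff^0$ and $\Div^0$ be the spatial operators defined by $\sigma^0$. We substitute the definition of $w$ in \eqref{eq-first}, write $D=D^0+\eta$, and add the equations
\[
\nabla_\tau\eta=E+\sff*\eta,\qquad\nabla_\tau\Phi=\Pi .
\]
This is a semilinear symmetric hyperbolic system for $(\eta,E,B,\Phi,\Pi,Z,\Psi)$, with a polynomial nonlinearity which vanishes at zero.

For such a system and $k>3/2$, data in $H^k$ have a unique local solution, and its $H^k$-norm stays bounded as long as its $L^\infty$-norm does, cf.\ \cite[Chapter 16]{Tay}. By finite speed of propagation the same holds in $H^k_\ul$. A bound for $E$ gives a bound for $\eta$ through the equation above.

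The differences $B-B_\omega$ and $Z-D\Phi$ solve homogeneous linear ordinary differential equations in $\tau$, and hence vanish. The current is then divergence-free \cite[Proposition 3.5]{BS}. So the left-hand side of \eqref{eq-Gauss} solves an equation of the same kind, and vanishes as well. We thus have a solution of \eqref{eq-SM}.

It remains to gain one derivative for $\Phi$ and $\eta$. We omit the subscript $\ul$. We have
\[
D^0\Phi=Z-\rho_*(\eta)\Phi\in H^k,\qquad\diff^0\eta=B-F_{\sigma^0}-\tfrac12[\eta\wedge\eta]\in H^k .
\]
The constraint \eqref{eq-Gauss} gives $\Div^0E=\eta*E+\Pi*\Phi+\Psi*\Psi\in H^k$. Moreover
\[
\nabla_\tau\Div^0\eta=\Div^0E+\sff*D^0\eta+D\sff*\eta .
\]
The operator $\diff^0\oplus\Div^0$ has injective symbol, so that
\[
\Vert\eta\Vert_{H^{k+1}}\lesssim\Vert\diff^0\eta\Vert_{H^k}+\Vert\Div^0\eta\Vert_{H^k}+\Vert\eta\Vert_{H^k}.
\]
Gronwall's inequality for $\Vert\Div^0\eta\Vert_{H^k}$ now bounds $\eta$ in $H^{k+1}$. To justify this, we localize $\eta$ to a chart and apply the argument, one order lower, to its difference quotients. All commutators are controlled by $\Vert(\eta,E)\Vert_{H^k}$. The same elliptic estimate gives continuity in time.
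\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The quantity $\cN(0)$ is bounded in terms of the size of the data, and $[\Psi]_2(0)\lesssim\Vert\Psi^0\Vert_{L^2_\ul}$. If $\varepsilon$ is small, Theorem \ref{thm-apriori} and \eqref{eq-Sob} show that the maximal solution satisfies
\[
\ell|\Phi|+\ell^2|X|\leq C,\qquad\ell^{3/2}|\Psi|\leq C\Vert\Psi^0\Vert_{L^2_\ul}^{1/4}.
\]
By Proposition \ref{prop-local} it exists on $[0,T)$, that is, for all $t\geq0$. If $T_*>T$, then $\ell\simeq1$, and the same proposition with $\tau_1=T$ bounds the Sobolev norms. Finally, \eqref{eq-decay} follows from $\Phi_\ph=(Ns)^{-1}\Phi$, $\Psi_\ph=(Ns)^{-3/2}\Psi$ and $|F|_h=(Ns)^{-2}|F|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-examples}]
In case (i) we have $\nu=0$. If $N=1$ and $m=\xi\Scal_h-\mu$, the transformation law of the scalar curvature gives
\begin{equation}\label{eq-nu}
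\nu=-\mu s^2+\big(\xi-\tfrac16\big)\big(\Scal_{\tilde h}+6s^2(\dot H+2H^2)-6sH\tr\sff\big).
\end{equation}
Take $T_*=T$, so that $\ell=\int_t^\infty1/s$. In case (ii) we have $s\ell\lesssim1$. In case (iii) we have $\mu=0$, $sH\lesssim\ell^{-1}$ and $s^2|\dot H|\lesssim\ell^{-2}$. In both cases \eqref{eq-H} follows.
\end{proof}

\subsection{Slow expansion}\label{sec-slow}

We now prove Theorem \ref{thm-slow}. By \eqref{eq-nu}, Proposition \ref{prop-local} applies. We work with the time $t$, so that $\nabla_t=s^{-1}\nabla_\tau$. We write
\[
\varphi=\Phi_\ph,\qquad v_0=\sqrt{\mu/\lambda},\qquad m_0=\sqrt{2\mu}.
\]
The Higgs equation reads
\[
\nabla_t^2\varphi+\big(3H-s^{-1}\tr\sff\big)\nabla_t\varphi=s^{-2}\Div D\varphi-\lambda(|\varphi|^2-v_0^2)\varphi+s^{-3}\Psi*\Psi .
\]

\subsubsection{Reduction to the unbroken group}
As long as $|\varphi|\geq v_0/2$, let $e=\varphi/|\varphi|$. By transitivity, $\Gamma Y=v_0\rho_*(Y)e$ defines an isomorphism from $\fm$ onto the real orthogonal complement $e^\perp$. We extend $\Gamma^{-1}$ by zero on $\mathbb Re$.

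There is a unique $\fm$-valued one-form $\sW$ with $\nabla e=\rho_*(\sW)e$. Let $\nabla'$ and $D'$ be the derivatives of the connection $\omega'=\omega-\sW$. Then $e$, $\fh$, $\fm$ and $\Gamma$ are parallel for $\omega'$. The curvature of $\omega'$ takes values in $\fh$, and so equals
\[
F'=F_\fh-\tfrac12[\sW\wedge\sW]_\fh .
\]

We introduce the variables
\begin{gather*}
\sE=s^{-1/2}E_\fm,\qquad\sB=s^{-1/2}B_\fm,\qquad\sP=s^{3/2}\nabla_t\varphi,\qquad\sZ=s^{1/2}D\varphi,\\
\sw=s^{3/2}\sqrt{\lambda/2}\,(|\varphi|^2-v_0^2),\qquad\sU=(\sE,\sB,\sP,\sZ,\sw,E_\fh,B_\fh,\Psi).
\end{gather*}
Fix uniformly $C^1$ cutoff functions $\phi_x$ on $\Sigma$ which equal one on the unit ball around $x$ and vanish outside the ball of radius two. Set
\[
\mathcal M^2=\sup_x\sum_{j\leq2}\int_\Sigma\phi_x^2\,|D'^j\sU|^2\,\diff v_{g_\tau}.
\]
We work on an interval on which $\mathcal M$ is below a small constant, which ensures that $|\varphi|\geq v_0/2$. There we have
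\begin{equation}\label{eq-sizes}
\varphi-v_0e=s^{-3/2}O(\sU),\qquad\sW=s^{-1/2}O(\sU),\qquad F'=O(\sU),\qquad F=s^{1/2}O(\sU).
\end{equation}
Forms are measured in the frame $\partial_\tau,e_i$. The symbol $O(\sU)$ denotes a smooth function of $\sU$ which vanishes at zero, and whose coefficients are built from $\omega'$-parallel tensors, $\sff$ and the bounded function $s^{-1/2}$. Its $H^2_\ul$-norm with respect to $D'$ is $O(\mathcal M)$. Since $D'-D=O(\sU)$, we also have $\mathcal M(0)\lesssim\varepsilon$.

\subsubsection{The equations}
We write $\equiv$ for equality up to terms $s^{-1}O(\sU)$, and form $\Div$ and the spatial exterior derivative $\diff$ with $D'$. The Higgs current $\Re\langle\nabla\varphi,\rho_*\varphi\rangle$ takes values in $\fm$, and $\rho_*(F_\fh)\varphi=0$. Replacing $\omega$ by $\omega'$ in the equations for $E$ and $B$ costs $s^{-1}\sW*F\equiv0$. Thus \eqref{eq-first}, the Higgs equation above and \eqref{eq-sizes} give
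\begin{equation}\label{eq-linear}
\begin{aligned}
\nabla'_t\sE&\equiv-\tfrac12H\sE+s^{-1}\Div\sB-\Gamma^*\sZ,&
\nabla'_t\sB&\equiv-\tfrac12H\sB+s^{-1}\diff\sE,\\
\nabla'_t\sZ&\equiv\tfrac12H\sZ+s^{-1}D'\sP+\Gamma\sE,&
\nabla'_t\sP&\equiv-\tfrac32H\sP+s^{-1}\Div\sZ-m_0\sw e,\\
\partial_t\sw&\equiv\tfrac32H\sw+m_0\mathsf p,&
\nabla'_t\Psi&\equiv s^{-1}\cA^jD'_j\Psi+v_0\,\partial_\tau\cdot\mathrm Y_e\Psi,\\
\nabla'_tE_\fh&\equiv s^{-1}\Div B_\fh,&
\nabla'_tB_\fh&\equiv s^{-1}\diff E_\fh .
\end{aligned}
\end{equation}
Here we have decomposed $\sP=\sP^\perp+\mathsf pe$ and $\sZ=\sZ^\perp+\mathsf ze$. The Gauss constraint, the identity $(D_iD_j-D_jD_i)\varphi=\rho_*(B_{ij})\varphi$ and the definition of $\sw$ give
\begin{equation}\label{eq-constraints}
s^{-1}\Div\sE\equiv-\Gamma^*\sP,\qquad s^{-1}\diff\sZ\equiv\Gamma\sB,\qquad s^{-1}D'\sw\equiv m_0\mathsf z .
\end{equation}

By \eqref{eq-comm} and $F'=O(\sU)$, the commutators of $D'^j$ with $\nabla'_t$ and with $s^{-1}D'$ also carry a factor $s^{-1}$. For $j\leq2$, the field $D'^j\sU$ therefore satisfies \eqref{eq-linear} and \eqref{eq-constraints} up to errors of norm $O(s^{-1}\mathcal M)$ in $L^2_\ul$.

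\subsubsection{A corrected energy}
We write $\simeq$ for equality up to terms whose integral against $\phi_x^2$ is $O(s^{-1}\mathcal M^2)$. These include $s^{-1}$ times the divergence of a quadratic expression. From \eqref{eq-linear} we get
\begin{equation}\label{eq-e1}
\partial_t|\sU|^2\simeq H\big(-|\sE|^2-|\sB|^2+|\sZ|^2-3|\sP|^2+3\sw^2\big).
\end{equation}
The right-hand side has no sign, and $H$ is not integrable. Integrating by parts and using \eqref{eq-constraints}, we find two further identities:
\begin{align*}
\partial_t\langle\sE,\Gamma^{-1}\sZ\rangle&\simeq|\sE|^2-|\sZ^\perp|^2-s^{-1}\langle\sB,\Gamma^{-1}\diff\sZ\rangle-s^{-1}\langle\Div\sE,\Gamma^{-1}\sP\rangle\\
&\simeq|\sE|^2-|\sZ^\perp|^2-|\sB|^2+|\sP^\perp|^2,\\
\partial_t(\mathsf p\sw)&\simeq m_0\big(\mathsf p^2-\sw^2\big)-s^{-1}\langle D'\sw,\mathsf z\rangle\simeq m_0\big(\mathsf p^2-\sw^2-|\mathsf z|^2\big).
\end{align*}
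In both of them the terms containing $H$ have cancelled. Define
\[
\mathfrak e(\sU)=|\sU|^2+H\Big(\langle\sE,\Gamma^{-1}\sZ\rangle+\frac3{m_0}\mathsf p\sw\Big).
\]
Combining the three identities, we obtain
\[
\partial_t\mathfrak e(\sU)\simeq-2H\big(|\sB|^2+|\sP^\perp|^2+|\mathsf z|^2\big)+O\big(|\dot H||\sU|^2\big).
\]
The same computation applies to $D'\sU$ and $D'^2\sU$. As $H\geq0$ and $\partial_t\diff v_{g_\tau}=O(s^{-1})\diff v_{g_\tau}$, it follows that
\[
\frac{\diff}{\diff t}\sum_{j\leq2}\int_\Sigma\phi_x^2\,\mathfrak e(D'^j\sU)\,\diff v_{g_\tau}\lesssim\big(|\dot H|+s^{-1}\big)\mathcal M^2 .
\]

Since $H\to0$, there is $t_1$ such that $\frac12|\sU|^2\leq\mathfrak e(\sU)\leq2|\sU|^2$ for $t\geq t_1$. On $[0,t_1]$ we use \eqref{eq-e1} and its differentiated versions, and on $[t_1,\infty)$ we use the last inequality. In each case we integrate in $t$, take the supremum over $x$ and apply Gronwall's inequality. Because $|\dot H|+s^{-1}$ is integrable, we obtain $\mathcal M(t)\leq C\varepsilon$ with $C$ independent of $t$.

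The local energies are Lipschitz in $t$ on compact intervals, uniformly in $x$, so $\mathcal M$ is continuous. For small $\varepsilon_0$ the assumed smallness of $\mathcal M$ therefore persists on the whole interval of existence. The Sobolev inequality gives $|\sU|\leq C\varepsilon$. By Proposition \ref{prop-local} the solution is global, and the decay rates in Theorem \ref{thm-slow} follow from the definition of $\sU$.\qed

\end{document}
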